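\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact retrieval law, conversion threshold and solitons in a
non-standard scheme for reading stored light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light stored in three-level atoms can be read by driving the populated
transition. Simulations by Peng, Johnsson and Hope indicated that the outcome
depends on the ratio $r$ of the collective couplings of the output and
retrieval transitions. We give an analytical theory. For retrieval Rabi
frequencies well below the linewidth we find the small-signal transfer function
in closed form, and with it the gain and distortion of the retrieved pulse. In
the same regime we prove that $r=1$ is a sharp threshold of the nonlinear
equations. For $r<1$ the number of output photons is bounded independently of
the cell length. For $r>1$ a new conservation law forces at least a fraction
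$1/r$ of the retrieval photons into the output of a long cell, even for an
arbitrarily weak generic stored pulse. For any drive strength, we prove that
the damped Maxwell--Bloch equations with equal couplings and equal branching
have exactly one soliton for each output amplitude below that of the retrieval
beam, and we obtain the growth rate of the output near threshold.
\end{abstract}

\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) \cite{Harris} allows an optical
pulse to be transferred to the ground-state coherence of a gas of $\Lambda$
atoms. If the pulse is read out by restoring the original control field, the
process is described by dark-state polaritons \cite{FL}, and its efficiency is
understood in detail \cite{Gorshkov}.

Matsko, Zibrov and co-workers introduced a different readout, in which the
retrieval beam drives the transition that first carried the signal
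\cite{Matsko,Zibrov}. This beam bleaches its way through the medium by optical
pumping, and the output appears on the other transition. The closest earlier
work to ours is the study of this scheme by Peng, Johnsson and Hope
\cite{PJH}. Their simulations gave an amplified, time-reversed and
phase-conjugated pulse when the retrieval transition had the larger coupling.
Equal couplings gave a soliton-like wave, which appeared not to depend on the
stored pulse. In the remaining case the output grew towards an undetermined
limit. They derived travelling-wave equations and two relations that a soliton
must obey, but the threshold, the gain and the existence of the soliton rested
on numerical evidence.

The analytical results we know of concern other regimes. Adiabatic solutions
\cite{GHE}, including those for unequal couplings \cite{AT}, and the solutions
of the integrable equal-coupling equations \cite{PS,CE,LBK} omit spontaneous
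decay, which here is what moves the front. The classical solution for transient
Raman amplification \cite{RM} assumes an undepleted pump and ground state.
Recent work on Raman photon sources keeps time-dependent populations, but
treats the generated field to first order \cite{Shiu}. The pumping front alone,
without a stored coherence, has long been known \cite{FN,Bhaskar}.

We will first solve the retrieval of a weak pulse by a weak beam exactly, with
absorption and population transfer included. We then remove the restriction on
the size of the signal and prove that equal coupling is a sharp threshold.
Finally we remove the restriction on the drive strength, classify the solitons
at equal coupling, and find the growth rate on either side of that point.

\section{Model}

We use the semiclassical model of Ref.~\cite{PJH}. Copropagating resonant
fields with Rabi frequencies $p=\Omega_p$ and $q=\Omega_c$ couple the ground
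states $|b\rangle$ and $|c\rangle$ to an excited state $|a\rangle$. Their
collective couplings are $\alpha_p$ and $\alpha_c$, and
\begin{equation}
r=\alpha_c/\alpha_p .
\end{equation}
Both optical coherences decay at the rate $\gamma$. We measure frequencies in
units of $\gamma$ and the distance $z$ in units of $c\gamma/\alpha_p$, and $t$
denotes retarded time. With $\rho_{ab}=iP$, $\rho_{ac}=iQ$, $\rho_{bc}=\sigma$
and populations $n_a+n_b+n_c=1$, the equations of motion are
\begin{equation}
\begin{aligned}
\partial_tP&=-P+(n_b-n_a)p+\sigma^*q, &\qquad \partial_zp&=-P,\\
\partial_tQ&=-Q+(n_c-n_a)q+\sigma p, & \partial_zq&=-rQ,\\
\partial_tn_b&=(1-\beta)\gamma_an_a-2\,\mathrm{Re}(p^*P), &
\partial_t\sigma&=-P^*q-p^*Q,\\
\partial_tn_c&=\beta\gamma_an_a-2\,\mathrm{Re}(q^*Q).
\end{aligned}
\label{full}
\end{equation}
The excited state decays at the rate $\gamma_a\in(0,2]$, and a fraction
$\beta\in(0,1)$ of the decays end in $|c\rangle$. The equal-coupling
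simulations of Ref.~\cite{PJH} have $\gamma_a=2$ and $\beta=1/2$. For $r\neq1$
that work takes $\beta=r/(1+r)$ and slightly different damping rates for $P$
and $Q$. We keep a common rate, as decay from a shared upper level requires.

Retrieval starts at $t=0$ in a cell $0\le z\le L$, with
\begin{equation}
p(0,t)=p_0(t),\qquad q(0,t)=0,\qquad \sigma(z,0)=\sigma_0 .
\end{equation}
All data are continuous. Outside a fixed interval that holds the stored pulse,
the atoms start in $|b\rangle$.

For slowly varying fields with $|p_0|^2\ll\gamma_a$, the usual adiabatic
elimination of $|a\rangle$ gives $n_b+n_c=1$ and
\begin{equation}
\begin{aligned}
\partial_zp&=-n_bp-\sigma^*q, &\qquad
\partial_t\sigma&=-p^*q-(|p|^2+|q|^2)\sigma,\\
\partial_zq&=-r(n_cq+\sigma p), &
\partial_tn_c&=-\partial_z\left[\beta|p|^2-(1-\beta)|q|^2/r\right].
\end{aligned}
\label{weak}
\end{equation}
We call this the weak-drive model. It is still nonlinear, and it allows
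complete depletion of both the retrieval beam and $|b\rangle$.
Sections~\ref{sec:lin} and \ref{sec:nonlin} concern Eqs.~(\ref{weak}), and
Sec.~\ref{sec:sol} returns to Eqs.~(\ref{full}).

In both models the atomic evolution has Lindblad form, so that
$|\sigma|^2\le n_bn_c$. In the weak-drive model the total photon flux
$J=|p|^2+|q|^2/r$ therefore obeys
\begin{equation}
\partial_zJ=-2\left[n_b|p|^2+n_c|q|^2+2\,\mathrm{Re}(\sigma pq^*)\right]\le0 .
\label{flux}
\end{equation}
All variables are thus bounded, and Picard iteration gives a unique solution for
all times. In units in which the cell contains $L$ atoms, the numbers of
injected and generated photons are
\begin{equation}
N_p(t)=\int_0^t|p_0|^2\,dt',\qquad N_c(t)=\frac1r\int_0^t|q(L,t')|^2\,dt',
\end{equation}
and Eq.~(\ref{flux}) gives $N_c\le N_p$. We will use the constants
\begin{equation}
A=\frac1{2\beta},\qquad B=\frac r2,\qquad \omega=1+\beta(r-1),\qquad
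\mu=\frac r\omega-1=\frac{(1-\beta)(r-1)}{\omega}.
\end{equation}

\section{Retrieving a weak pulse}
\label{sec:lin}

We begin with the response to first order in $\sigma_0$, taking the initial
population of $|c\rangle$ to be of second order, as it is after EIT storage.
Because of the symmetry $(q,\sigma)\to(-q,-\sigma)$, the next correction to $q$
at fixed $L$ and $t$ is cubic. Introduce the optical depth $x$ and a clock
$\xi$ set by the retrieval beam,
\begin{equation}
x=2z,\qquad \xi=\ln\left(e^{2\beta N_p(t)}-1\right),
\end{equation}
and regard $\sigma_0$ as a function of $x$ that vanishes for $x<0$. We will
show that, for any shape of the retrieval beam, the output of a long cell is
\begin{equation}
q_{\rm out}(t)\equiv\lim_{L\to\infty}q(L,t)
=-p_0(t)\sqrt{1+e^{-\xi}}\int h(\xi-x)\,\sigma_0(x)\,dx .
\label{io}
\end{equation}
The kernel $h$ is positive, and its transform is
\begin{equation}
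H(m)\equiv\int_{-\infty}^{\infty}h(\xi)e^{-m\xi}d\xi
=B\,\frac{\Gamma(\frac12-m)\,\Gamma(\frac12+m-\eta)\,\Gamma(\eta')}
{\Gamma(\frac12+m)\,\Gamma(1-\eta)\,\Gamma(\frac12-m+\eta')},
\label{H}
\end{equation}
where $\eta<\eta'$ are the roots of
\begin{equation}
\eta^2-(A+B+m)\eta+AB=0 .
\label{roots}
\end{equation}
Equation (\ref{H}) holds for every real $m$ with $|m|<1/2$ for which the roots
are real and distinct and $\kappa\equiv\frac12+m-\eta$ is positive. It extends
by analyticity to the vertical strip through these values.

At zeroth order $q=\sigma=0$, and Eqs.~(\ref{weak}) have the Frantz--Nodvik
solution \cite{FN}
\begin{equation}
n_b=n\equiv\frac1{1+e^{\xi-x}},\qquad p=p_0\sqrt{1+e^{-\xi}}\;g,\qquad
g\equiv\sqrt{1-n},
\end{equation}
which describes a front at $x=\xi$. Writing $q=-p_0\sqrt{1+e^{-\xi}}\,F$, we
obtain at first order
\begin{equation}
\partial_xF=Bg(\sigma-gF),\qquad \partial_\xi\sigma=Ag(F-g\sigma).
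\label{lin}
\end{equation}
Here $F=0$ to the left of the stored pulse, and $\sigma\to\sigma_0$ as
$\xi\to-\infty$.

Integrate each of Eqs.~(\ref{lin}) with its integrating factor and iterate,
starting from $\sigma=n^A\sigma_0$. Every term of the resulting series is a
positive integral operator acting on $\sigma_0$. Since $g$ depends only on
$\xi-x$, each contribution to $F(\infty,\xi)$ is a convolution. If we drop the
damping terms and use $g\le e^{(\xi-x)/2}$, we find that the $j$th kernel is at
most $Be^{\xi/2}(ABe^{\xi})^j/(j!)^2$. The series therefore converges, which
proves Eq.~(\ref{io}) with $h>0$.

To find $H$, apply the same series to $\sigma_0=e^{mx}$ on the whole line. By
monotone convergence it gives $F(\infty,\xi)=H(m)e^{m\xi}$, and by translation
invariance its sum has the form $\sigma=e^{mx}S(n)$, $F=e^{mx}gV(n)$. For
functions of this form, with $D=n\,d/dn$, Eqs.~(\ref{lin}) read
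\begin{equation}
AV=(A-D)S,\qquad \left[D+m+B-n\left(D+B+\tfrac12\right)\right]V=BS .
\end{equation}
Eliminating $V$ gives the hypergeometric equation
\begin{equation}
(D-A+\eta)(D-A+\eta')S=n\left(D+B+\tfrac12\right)(D-A)S .
\end{equation}
Put $\nu=1+\eta'-\eta$. The solution with the larger exponent at $n=0$ is
\begin{equation}
\begin{aligned}
S_1&=n^{A-\eta}\,{}_2F_1\left(\tfrac12-m+\eta',-\eta;\nu;n\right)
=n^{A-\eta}(1-n)^{m+1/2}\,{}_2F_1(\kappa,1+\eta';\nu;n),\\
gV_1&=\frac{\eta}{A}\,n^{A-\eta}(1-n)^{m}\,{}_2F_1(\kappa,\eta';\nu;n),
\end{aligned}
\label{hyp}
\end{equation}
where we have used Euler's transformation \cite{DLMF}. For $|m|<1/2$, Gauss's
summation formula gives
\begin{equation}
S_1(1)=\frac{\Gamma(\nu)\Gamma(\frac12+m)}{\Gamma(\kappa)\Gamma(1+\eta')},
\qquad
{}_2F_1(\kappa,\eta';\nu;1)
=\frac{\Gamma(\nu)\Gamma(\frac12-m)}{\Gamma(\frac12-m+\eta')\Gamma(1-\eta)}.
\label{gauss}
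\end{equation}
When $\kappa>0$, the two series containing $\kappa$ in Eq.~(\ref{hyp}) have
positive coefficients. Then $(S_1,V_1)/S_1(1)$ defines a positive solution with
initial coherence $e^{mx}$, and by induction it bounds every partial sum of the
iteration. The sum $S$ is therefore finite and is $O(n^{A-\eta})$ as $n\to0$.
This excludes the other solution, whose exponent is $A-\eta'$. Since $S(1)=1$,
we conclude that $S=S_1/S_1(1)$. As $x\to\infty$ we have
$e^{mx}(1-n)^m\to e^{m\xi}$, so Eqs.~(\ref{hyp}) and (\ref{gauss}), together
with $\eta\eta'=AB$, yield Eq.~(\ref{H}).

Now let $r<1$. At $m=0$ the roots are $\eta=B$ and $\eta'=A$, so that
$\kappa=(1-r)/2>0$ and Eq.~(\ref{H}) holds in a neighborhood of $m=0$. The
kernel then has the finite area
\begin{equation}
G=H(0)=\frac r2\,
\frac{\Gamma\left(\frac{1-r}{2}\right)\Gamma\left(\frac1{2\beta}\right)}
{\Gamma\left(1-\frac r2\right)\Gamma\left(\frac1{2\beta}+\frac12\right)},
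\label{gain}
\end{equation}
and $h/G$ is a probability density with mean $d=-(\ln H)'(0)$ and variance
$\Delta^2=(\ln H)''(0)$. For a twice differentiable stored pulse, Taylor's
theorem gives
\begin{equation}
\left|\int h(\xi-x)\sigma_0(x)\,dx-G\sigma_0(\xi-d)\right|
\le\tfrac12\,G\Delta^2\sup|\sigma_0''| .
\label{error}
\end{equation}
The relative distortion of a given pulse shape thus falls at least as the
inverse square of the optical depth that it occupies.

Ideal EIT storage of a signal $f(t)$ with a real writing field $\Omega_w$ leaves
$\sigma_0=-f^*(t_0-z/\Omega_w^2)/\Omega_w$ for a constant $t_0$ \cite{FL}. For
constant $p_0$ and $\xi\gg1$, Eqs.~(\ref{io}) and (\ref{error}) then give
\begin{equation}
q_{\rm out}(t)\simeq G\,\frac{p_0}{\Omega_w}\,
f^*\!\left(t_0+\frac{d}{2\Omega_w^2}-\frac{\beta|p_0|^2}{\Omega_w^2}\,t\right).
\end{equation}
The pulse is conjugated, reversed, and stretched by the factor
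$\Omega_w^2/(\beta|p_0|^2)$. Its photon number is multiplied by
$G^2/(\beta r)$, whatever the retrieval power, in agreement with the behavior
seen in Ref.~\cite{PJH}. The example of successful retrieval there has $r=0.97$
and an amplitude gain of about twenty, while Eq.~(\ref{gain}) gives
$G\approx21$. This comparison is only indicative, since that example uses a
strong drive.

As $r\to1$ from below, the pole of $H$ at $\kappa=0$ approaches the origin. By
Eq.~(\ref{roots}) it lies at $m=\mu/2$, and so $\Delta^2=4/\mu^2+O(1)$. For
$\beta=1/2$ we find $G\simeq2/[\pi(1-r)]$ and $\Delta\simeq4/(1-r)$, so higher
gain costs a proportional loss of resolution. For $r=1$ the pole is at the
origin and $h$ has infinite area. Beyond this point the pole moves to $m>0$,
the response grows exponentially, and a nonlinear treatment is needed.

\section{Crossing the retrieval threshold}
\label{sec:nonlin}

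We now allow any stored state and any retrieval beam in Eqs.~(\ref{weak}). For
$r<1$ we will prove that
\begin{equation}
N_c(t)\le\frac{4\sqrt r}{\pi(1-r)}\int|\sigma_0|\,dz
\qquad\text{for all $t$ and $L$.}
\label{below}
\end{equation}
For $r>1$ we will prove that
\begin{equation}
\frac{N_p(t)}{r}-K\le N_c(t)\le N_p(t)
\qquad\text{as long as }\ \omega N_p(t)\le L-K',
\label{above}
\end{equation}
with explicit constants $K$ and $K'$ that depend only on $r$, $\beta$ and the
stored state. The only hypothesis for Eq.~(\ref{above}) is that
\begin{equation}
C_0=\int\sigma_0\,\exp\left[(r-1)\int_0^zn_c(z',0)\,dz'-\mu z\right]dz\neq0 .
\label{C0}
\end{equation}
This holds generically, and it holds for every nonzero coherence of uniform
phase, however small.

Consider $r<1$ first. The triangle inequality applied to Eqs.~(\ref{weak})
gives, almost everywhere,
\begin{equation}
\partial_t|\sigma|\le|pq|-(|p|^2+|q|^2)|\sigma|,\qquad
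\partial_z|p|\le|\sigma q|-n_b|p|,\qquad
r^{-1}\partial_z|q|\le|\sigma p|-n_c|q| .
\label{tri}
\end{equation}
Multiplying the second inequality by $|q|$ and the third by $|p|$, and adding
all three, we get
$\partial_t|\sigma|+|q|\partial_z|p|+r^{-1}|p|\partial_z|q|\le0$. At times when
$p_0=0$ both fields vanish and nothing changes. At other times $J>0$, and we
write $|p|=\sqrt J\cos\vartheta$ and $|q|=\sqrt{rJ}\sin\vartheta$ with
$0\le\vartheta\le\pi/2$. Then
\begin{equation}
\partial_t|\sigma|+\frac{1+r}{2r}\,\partial_z|pq|
+\frac{1-r}{2\sqrt r}\,J\,\partial_z\vartheta\le0 .
\label{areaineq}
\end{equation}
Since $\vartheta=0$ at the entrance, integration by parts and Eq.~(\ref{flux})
give $\int_0^LJ\,\partial_z\vartheta\,dz\ge J_L\vartheta_L$, where the subscript
denotes the exit. Hence
\begin{equation}
-\frac{d}{dt}\int_0^L|\sigma|\,dz
\ge\frac{1-r}{2\sqrt r}\,J_L\left(\vartheta_L+\sin\vartheta_L\cos\vartheta_L\right)
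\ge\frac{\pi(1-r)}{4\sqrt r}\,J_L\sin^2\vartheta_L .
\end{equation}
For the last step, note that
$\vartheta+\sin\vartheta\cos\vartheta-\frac\pi2\sin^2\vartheta$ vanishes at $0$
and $\pi/2$, and that its derivative
$\cos\vartheta\,(2\cos\vartheta-\pi\sin\vartheta)$ changes sign once, from
positive to negative. Because $J_L\sin^2\vartheta_L=dN_c/dt$, integration over
time proves Eq.~(\ref{below}).

The case $r>1$ follows from a conservation law. Define
\begin{equation}
\Lambda(z,t)=\int_0^zn_c\,dz',\qquad
w=\exp\left\{(r-1)\left[\Lambda-\beta N_p(t)\right]-\mu z\right\}.
\end{equation}
Equations (\ref{weak}) give
\begin{equation}
\begin{aligned}
\partial_tw&=-(r-1)\left[\beta|p|^2-(1-\beta)|q|^2/r\right]w,\\
\partial_zw&=\left[(r-1)n_c-\mu\right]w,\\
\partial_z(p^*q)&=-\left[1+(r-1)n_c\right]p^*q-rJ\sigma .
\end{aligned}
\end{equation}
It follows that $\partial_t(w\sigma)=-w(p^*q+\omega J\sigma)$ and
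$\partial_z(wp^*q)=-w[(1+\mu)p^*q+rJ\sigma]$. Since $1+\mu=r/\omega$,
\begin{equation}
\partial_t(w\sigma)=\frac{\omega}{r}\,\partial_z(wp^*q).
\label{law}
\end{equation}
This identity is exact for all $r$ and $\beta$, in spite of the spontaneous
emission. The weighted area $C(t)=\int_0^Lw\sigma\,dz$ starts at $C_0$ and can
change only through the exit face.

We bound that change first. Write $\Lambda_L=\Lambda(L,t)$ and
$\Lambda_0=\Lambda(L,0)$. The population equation gives
\begin{equation}
\Lambda_L\le\Lambda_0+\beta N_p+(1-\beta)N_c\le\Lambda_0+N_p ,
\label{pop}
\end{equation}
so that $w(L,t)\le\exp[(r-1)\Lambda_0+\mu(\omega N_p-L)]$. We also have
$|pq|\le\frac12\sqrt r\,J\le\frac12\sqrt r\,dN_p/dt$. Integrating
Eq.~(\ref{law}) therefore yields
\begin{equation}
|C(t)-C_0|\le\frac{1}{2\mu\sqrt r}
\exp\left[(r-1)\Lambda_0+\mu(\omega N_p-L)\right].
\end{equation}
In particular $|C(t)|\ge|C_0|/2$ whenever $\omega N_p\le L-K'$, where
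\begin{equation}
K'=\frac{(r-1)\Lambda_0-\ln(\mu|C_0|)}{\mu}.
\end{equation}

On the other hand, $C$ can stay this large only if many atoms are transferred to
$|c\rangle$. Put $\delta=r-1-\mu=\beta r(r-1)/\omega>0$. Using $|\sigma|\le1/2$
and $\Lambda(z,t)\le\min(z,\Lambda_L)$, and splitting the integral at
$z=\Lambda_L$, we find
\begin{equation}
|C(t)|\le\frac12\left(\frac1\delta+\frac1\mu\right)
e^{\delta(\Lambda_L-\omega N_p/r)}
\le\frac{r-1}{2\delta\mu}\,
e^{\delta[\Lambda_0+(1-\beta)(N_c-N_p/r)]} .
\end{equation}
The second step uses Eq.~(\ref{pop}) and $\omega/r-\beta=(1-\beta)/r$. Comparing
the two bounds on $|C(t)|$ proves Eq.~(\ref{above}), with
\begin{equation}
K=\frac1{1-\beta}\left[\Lambda_0
+\frac1\delta\ln\frac{r-1}{\delta\mu|C_0|}\right].
\end{equation}

Take a sequence of longer and longer cells with the same stored pulse, and let
$N_p\to\infty$ with $\omega N_p\le L-K'$. The efficiency $N_c/N_p$ then has all
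its limit points in $[1/r,1]$ for $r>1$, whereas it tends to zero as
$N_p\to\infty$ for every $r<1$. It therefore jumps from zero to one as $r$
passes through unity, for every branching ratio. A weaker stored pulse only
increases $K$ and $K'$ logarithmically. For a constant drive above threshold,
the long-time mean of the output intensity $|q|^2$ lies between $|p_0|^2$ and
$r|p_0|^2$. At the ratio $r=1.03$ considered in Ref.~\cite{PJH}, this fixes the
limiting intensity of the weak-drive model to within three percent. We have not
determined where in this interval it lies.

\section{Solitons at arbitrary drive strength}
\label{sec:sol}

By a soliton we mean a solution that depends only on $\theta=t-z/v$, with $v>0$,
and has the following limits. Ahead of the wave ($\theta\to-\infty$) all atoms
are in $|b\rangle$ and $(p,q)\to(0,q_-)$. Behind it ($\theta\to+\infty$) all
atoms are in $|c\rangle$ and $(p,q)\to(p_+,0)$. The two limiting amplitudes are
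nonzero, and we choose the phases so that they are positive.

We will show that for $r=1$ and $\beta=1/2$ the full equations (\ref{full}) have
a soliton if and only if
\begin{equation}
q_-<p_+ ,
\label{range}
\end{equation}
and that it is then unique up to translation. There is no restriction on the
size of $p_+$.

Let a prime denote $d/d\theta$, and put $R=|p|^2+|q|^2$ and $Z=R-vn_a$. The
field equations give $P=p'/v$ and $Q=q'/v$. The equations for $\sigma$, $n_b$
and $n_c$ can then be integrated once:
\begin{equation}
\sigma=-\frac{p^*q}{v},\qquad n_b=\frac{p_+^2+Z-2|p|^2}{2v},\qquad
n_c=\frac{q_-^2+Z-2|q|^2}{2v}.
\label{atoms}
\end{equation}
Unit trace requires $2v=p_+^2+q_-^2$. This speed and the expression for $\sigma$
are the two relations found in Ref.~\cite{PJH}. The remaining equations become
\begin{equation}
\begin{aligned}
p''+p'&=\tfrac12\left(p_+^2+3Z-4R\right)p,\\
q''+q'&=\tfrac12\left(q_-^2+3Z-4R\right)q,\\
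Z'&=\gamma_a(R-Z).
\end{aligned}
\label{ode}
\end{equation}
The Wronskians $\mathrm{Im}(p^*p')$ and $\mathrm{Im}(q^*q')$ are multiples of
$e^{-\theta}$, so they vanish for a bounded solution. Both fields of a soliton
are therefore real.

Equations (\ref{ode}) describe damped oscillators with a relaxing stiffness. The
Lorenz equations can be put in a similar form, and as in their gradient-like
regime there is a Lyapunov function. Here it is
\begin{equation}
E=p'^2+q'^2-\tfrac12\left(p_+^2p^2+q_-^2q^2\right)+\tfrac14R^2+\tfrac34(R-Z)^2,
\end{equation}
for which direct differentiation gives
\begin{equation}
E'=-2\left(p'^2+q'^2\right)-\tfrac32\gamma_a(R-Z)^2 .
\end{equation}
Thus $E$ decreases strictly along every nonconstant solution. It equals
$-q_-^4/4$ ahead of the wave and $-p_+^4/4$ behind it, so Eq.~(\ref{range}) is
necessary.

Conversely, suppose that $0<q_-<p_+$. The only equilibria are $(p,q)=(0,0)$,
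$(0,\pm q_-)$ and $(\pm p_+,0)$, each with $Z=R$. At $(0,q_-)$ the
characteristic exponents $s$ satisfy one of the equations
\begin{equation}
s^2+s=\tfrac12\left(p_+^2-q_-^2\right),\qquad
s^3+(1+\gamma_a)s^2+(\gamma_a+4q_-^2)s+\gamma_aq_-^2=0 .
\label{exponents}
\end{equation}
The quadratic has one root of each sign, and the cubic is stable by the
Routh--Hurwitz criterion. Exactly two orbits therefore leave this point, and
they are related by $p\to-p$. The sublevel sets of $E$ are compact, so by
LaSalle's invariance principle each orbit ends at an equilibrium with
$E<-q_-^4/4$. The only such equilibria are $(\pm p_+,0)$, and exactly one of the
two orbits ends at $(p_+,0)$. Together with Eq.~(\ref{atoms}), it solves
Eqs.~(\ref{full}). Its density matrix is positive, because the trace of the
negative part cannot increase under Lindblad evolution and vanishes as
$\theta\to-\infty$. This proves existence and uniqueness.

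Each retrieval amplitude thus supports a continuous family of solitons. At $r=1$,
Eqs.~(\ref{full}) give $\partial_t\sigma=\partial_z(p^*q)$, so the area
$\mathcal A=\int\sigma\,dz$ is conserved in an unbounded medium. A stored pulse
can approach a soliton, with convergence of $\sigma$ in $L^1$, only if their
areas agree. In the weak-drive model this rule becomes explicit. There
Eqs.~(\ref{atoms}) hold with $Z=R$, and Eqs.~(\ref{ode}) are replaced by
$2p'=(p_+^2-R)p$ and $2q'=(q_-^2-R)q$. The soliton is
\begin{equation}
p=\frac{p_+}{\sqrt{1+e^{-k\theta}}},\qquad
q=\frac{q_-}{\sqrt{1+e^{k\theta}}},\qquad k=p_+^2-q_-^2 .
\end{equation}
Its area is $\mathcal A=-\int pq\,d\theta=-\pi p_+q_-/k$, or equivalently
\begin{equation}
\frac{q_-}{p_+}=\tan\left(\frac12\arctan\frac{2|\mathcal A|}{\pi}\right).
\label{arealaw}
\end{equation}
Stored pulses with different $|\mathcal A|$ cannot, therefore, approach the same
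soliton. The independence of the stored pulse reported in Ref.~\cite{PJH} is
recovered only for large areas, where Eq.~(\ref{arealaw}) saturates. We have not
proved convergence to the soliton, but Sec.~\ref{sec:lin} gives an independent
check for small areas. For $r=1$ and $\beta=1/2$, Eq.~(\ref{H}) gives
$H\sim1/(2\pi m)$ as $m\downarrow0$. Since $h>0$, Karamata's Tauberian theorem
shows that $h$ has the long-time mean $1/(2\pi)$. The mean output is then
$-p_0\mathcal A/\pi$, in agreement with Eq.~(\ref{arealaw}).

Unequal couplings remove these waves from the weak-drive model. For a soliton the
first two terms of Eq.~(\ref{areaineq}) integrate to zero over $z$, whereas
$\int J\,\partial_z\vartheta\,dz\ge\pi q_-^2/(2r)>0$. This excludes all solitons
for $r<1$. It also excludes nodeless ones ($p,q>0$, $\sigma<0$) for $r>1$, since
for them Eqs.~(\ref{tri}) and (\ref{areaineq}) are equalities.

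It remains to see what survives of the threshold at strong drive. Keep
$\beta=1/2$ in Eqs.~(\ref{full}). The existence argument above, restricted to
$q\equiv0$ and $q_-=0$, gives a pumping front with $v=p_+^2/2$ that is a
solution for every $r$. It has $p>0$, because $E<0$ along it while $E\ge0$
wherever $p=0$. It approaches both limits exponentially, the exponents behind
the front being the roots of the cubic in Eq.~(\ref{exponents}) with $p_+$ in
place of $q_-$. We claim that, for all $p_+$ apart from possible isolated values
above $1/2$, this front has an output mode proportional to $e^{\lambda t}$ with
\begin{equation}
\lambda=\tfrac14(r-1)\,p_+^2+O\left((r-1)^2\right).
\label{rate}
\end{equation}
To first order this equals the rate $\beta\mu p_+^2$ given by the pole of $H$,
with no correction from saturation or Rabi oscillations.

A perturbation $e^{\lambda t}(q,Q,\sigma)(\theta)$ of the front satisfies
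\begin{equation}
q'=rvQ,\qquad Q'+(1+\lambda)Q=(n_c-n_a)q+p\sigma,\qquad
\sigma'+\lambda\sigma=-\frac{p'q}{v}-pQ .
\label{eig}
\end{equation}
By an output mode we mean a solution that tends exponentially to $(1,0,0)$ ahead
of the front and to zero behind it. At $(\lambda,r)=(0,1)$ one such mode is
$q=\phi$, $\sigma=-p\phi/v$, where
\begin{equation}
\phi''+\phi'+U\phi=0,\qquad U=\tfrac12(4p^2-3Z)=v(n_c+2n_a),\qquad
\phi(-\infty)=1 .
\end{equation}
It decays behind the front because $U\to v>0$ there. Let $I=\int p\phi\,d\theta$.
Since $p''+p'+Up=vp$, the function $W=p'\phi-p\phi'$ obeys $W'+W=vp\phi$.
Integrating over $\theta$ gives
\begin{equation}
\int p'\phi\,d\theta=\tfrac12vI .
\label{sumrule}
\end{equation}

We now use the standard Evans-function construction. A linear system whose
coefficients are analytic in the parameters and converge exponentially is,
locally in the parameters, analytically conjugate on a half-line to its limiting
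system, by a matrix that tends exponentially to the identity \cite{gap}. For
$(\lambda,r)$ near $(0,1)$ this gives an analytic family of solutions of
Eqs.~(\ref{eig}) that tend to $(1,0,0)$ ahead of the front. Behind the front
there are two decaying solutions, with exponents near the roots of $s^2+s+v=0$,
and one slow solution, with exponent near zero. We normalize the slow solution
so that it tends to $(p_+,0,-1)$ when $(\lambda,r)=(0,1)$, and call its
coefficient $\mathcal D(\lambda,r)$. This function is analytic, its zeros give
output modes, and $\mathcal D(0,1)=0$.

The combination $M=\sigma+pq/(rv)$ vanishes ahead of the front, equals $1$ on the
limiting slow vector, and obeys
\begin{equation}
M'=-\lambda\sigma-\frac{r-1}{rv}\,p'q .
\end{equation}
Differentiate this equation with respect to each parameter at $(0,1)$ and
integrate over $\theta$. With Eq.~(\ref{sumrule}) we obtain
$\partial_\lambda\mathcal D=I/v$ and $\partial_r\mathcal D=-I/2$. If $I\neq0$,
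the implicit function theorem gives Eq.~(\ref{rate}).

Finally, $U\le2v=p_+^2$. For $p_+\le1/2$ the function $y=\phi'/\phi$, which
starts at zero and obeys $y'=-y^2-y-U$, therefore cannot fall below $-1/2$.
Hence $\phi>0$ and $I>0$. The front is a saddle-to-sink orbit of an analytic
family of equations, and $p\phi$ decays exponentially at both ends, locally
uniformly for complex $p_+$ near the positive axis. So $I$ is analytic in
$p_+>0$ and its zeros are isolated, which proves the claim. A coupling ratio
slightly above one thus makes the pumping front unstable at strong drive as
well. The argument follows a single mode, and it does not exclude other
instabilities of a strongly driven front for $r<1$.

To summarize, in the weak-drive model the retrieval of a small signal is given
exactly by Eqs.~(\ref{io}) and (\ref{H}). In the same model, the nonlinear bounds
(\ref{below}) and (\ref{above}) show that equal coupling separates an amplifier
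with bounded output from a frequency converter of efficiency at least
$\alpha_p/\alpha_c$. At equal coupling and branching, the full equations have a
one-parameter family of solitons for every drive strength. The nonlinear
stability of these solitons and the exact limiting efficiency above threshold
remain open.

\end{document}
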